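\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\X}{\mathbb{X}}
\newcommand{\id}{\operatorname{id}}

\title{PBW bases for triangular braidings via shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ufer's theorem that every braided bialgebra quotient of the tensor algebra of a finite dimensional left triangular braided vector space has a PBW basis indexed by Lyndon words. After composing the comultiplication with the inverse of the braiding, the theorem follows from an elementary inequality for shuffles of two words.
\end{abstract}

\section{Introduction}

This note concerns the link between PBW bases and Lyndon words. A PBW basis of an algebra consists of the ordered monomials in a totally ordered set of generators, possibly with bounds on the exponents. Every word is an ordered monomial in Lyndon words in exactly one way, so a free algebra has such a basis. The question is which quotients of the free algebra inherit one.

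For enveloping algebras of Lie algebras this was studied by Lalonde and Ram \cite{LR}. Kharchenko \cite{Kh} obtained a PBW basis for all braided bialgebra quotients of a tensor algebra with diagonal braiding. Ufer \cite{Uf} extended this to triangular braidings, which include those of finite dimensional $U_q(\mathfrak g)$-modules of type $1$. His main theorem is Theorem~\ref{thm:pbw} below.

The proofs of Kharchenko and Ufer replace words by iterated braided commutators. They compute the coproduct of such a commutator, of its powers and of ordered products, and use the result to rule out a relation of minimal degree. Gra\~na and Heckenberger \cite{GH} made the diagonal case more transparent, but left the triangular case aside as more technical. The later extensions \cite{ZSL,Zh} are also based on commutators.

The work closest to our proof is Leclerc's treatment of $U_q^+(\mathfrak g)$ in \cite[Section 3]{Le}, which builds on \cite{LR} and on work of Rosso. Leclerc multiplies two elements of the quantum shuffle algebra \cite{Ro} and reads off the largest word of the product. There the braiding is diagonal, so the product of two words is a combination of their ordinary shuffles. For a left triangular braiding $c$ other terms appear, and they can cancel the expected leading term (Example~\ref{ex:cancel}).

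Our observation is that this obstacle disappears when the comultiplication $\Delta$ is replaced by the co-opposite comultiplication $c^{-1}\Delta$. The additional terms then all lie on the harmless side of the lexicographical order, and the one coefficient that matters equals $1$. The shuffle method now applies over any field and to any braided biideal, homogeneous or not. No coproduct of a commutator and no $q$-binomial coefficient is computed. Commutators enter only at the end, through a unitriangular change of basis. Apart from definitions we use only the Lyndon and Shirshov decompositions without proof. We do not treat the separate result of \cite{Uf} on the possible values of the heights.

Section~\ref{sec:braided} recalls the braided tensor bialgebra, and Section~\ref{sec:words} contains the facts on words that we need. Triangular braidings and commutators are introduced in Section~\ref{sec:comm}. In Section~\ref{sec:comult} we estimate $c^{-1}\Delta$ on a word, and in Section~\ref{sec:pbw} we state and prove the theorem. Section~\ref{sec:right} shows that the same words give a basis for right triangular braidings.

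We work over an arbitrary field $k$, and $\otimes$ means $\otimes_k$.

\section{Braided vector spaces and the tensor bialgebra}
\label{sec:braided}

We fix notation; see \cite{Ta,Uf} for background. A \emph{braided vector space} $(V,c)$ is a vector space $V$ with an automorphism $c$ of $V\otimes V$ such that $c_1c_2c_1=c_2c_1c_2$, where $c_1=c\otimes\id$ and $c_2=\id\otimes c$. For any endomorphism $r$ of $V\otimes V$ let
\[ r_{p,q}:V^{\otimes p}\otimes V^{\otimes q}\to V^{\otimes q}\otimes V^{\otimes p} \]
be the composition of the $pq$ maps of the form $\id\otimes r\otimes\id$ that carry the last $q$ tensor factors past the first $p$. It is the identity if $pq=0$.

Let $A=T(V)$ be the tensor algebra and $m$ its multiplication. The maps $c_{p,q}$ form a braiding of $A$, again denoted by $c$, and on $A\otimes A\otimes A$ we have
\begin{equation}\label{eq:hex}
c\,(m\otimes\id)=(\id\otimes m)\,c_1c_2,\qquad
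c\,(\id\otimes m)=(m\otimes\id)\,c_2c_1 .
\end{equation}
Give $A\otimes A$ the product $(m\otimes m)(\id\otimes c\otimes\id)$. The comultiplication of $A$ is the algebra map $\Delta:A\to A\otimes A$ with $\Delta(x)=x\otimes1+1\otimes x$ for $x\in V$. Thus $\Delta(1)=1\otimes 1$ and
\begin{equation}\label{eq:delta}
\Delta(xw)=\bigl(m\otimes\id+(\id\otimes m)\,c_1\bigr)(x\otimes\Delta(w))
\qquad(x\in V,\ w\in A).
\end{equation}

\begin{defn}\label{def:biideal}
A \emph{braided biideal} of $A$ is an ideal and coideal $I$ such that $c(I\otimes A+A\otimes I)=I\otimes A+A\otimes I$.
\end{defn}

\section{Lyndon words and shuffles}
\label{sec:words}

Let $X$ be a finite totally ordered set and $\X$ the set of words over $X$, with empty word $1$ and length function $l$. In the \emph{lexicographical order}, $u<v$ means that $u$ is a proper beginning of $v$, or that $u$ has the smaller letter at the first place where the two words differ.

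\begin{defn}
A \emph{Lyndon word} is a nonempty word $s$ such that $s<s'$ for all nonempty endings $s'\neq s$ of $s$.
\end{defn}

By \cite[Theorem 5.1.5]{Lo}, every word has a unique \emph{Lyndon decomposition} $s_1^{e_1}\cdots s_t^{e_t}$, with $t\geq0$, Lyndon words $s_1>\dots>s_t$ and $e_i\geq1$. If $s$ is a Lyndon word with $l(s)\geq2$ and $s''$ is its longest proper ending that is a Lyndon word, then $s=s's''$ with a Lyndon word $s'$ \cite[Proposition 5.1.3]{Lo}. This is the \emph{Shirshov decomposition} of $s$.

The following two lemmas are classical. Together they give a special case of the fact behind Radford's theorem on the shuffle algebra \cite{Ra}; see also \cite[Theorem 6.2.2]{GR} and \cite[Lemma 5.3]{KR}. We include proofs. The second one is the exchange argument familiar from the greedy algorithm for the largest merge of two strings.

\begin{lem}\label{lem:lyndon}
Let $s$ be a Lyndon word and $v=w_1\cdots w_n$ a product of $n\geq0$ words $w_i<s$. Then every nonempty ending of a power of $s$ is greater than $v$.
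\end{lem}

\begin{proof}
Such an ending begins with a nonempty ending of $s$, so it is $\geq s$. We show $s>v$ by induction on $n$, the case $n=0$ being clear. If $w_1$ is not a beginning of $s$, then $s>w_1$ implies $s>v$. Otherwise $s=w_1s'$ with $s'\neq1$. Then $s'\geq s>w_2\cdots w_n$, and again $s>v$.
\end{proof}

\begin{defn}
A \emph{pattern} of type $(p,q)$ is a sequence $\sigma$ of $p$ symbols $L$ and $q$ symbols $R$. For words $a,b$ of lengths $p,q$, the \emph{shuffle} $\sigma(a,b)$ is the word obtained by replacing the $L$'s successively by the letters of $a$ and the $R$'s successively by those of $b$.
\end{defn}

The pattern $L^pR^q$ gives the concatenation $ab$. If $a,u$ have length $p$ and $b,v$ have length $q$, then
\begin{equation}\label{eq:mono}
a\leq u,\ b\leq v\quad\Longrightarrow\quad\sigma(a,b)\leq\sigma(u,v).
\end{equation}
Indeed, the first difference between the two shuffles, if there is one, is the first difference between $a$ and $u$ or the first one between $b$ and $v$.

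\begin{lem}\label{lem:shuffle}
Let $u$ and $v$ be words of lengths $p$ and $q$ such that every nonempty ending of $u$ is greater than $v$. Then $\sigma(u,v)<uv$ for every pattern $\sigma\neq L^pR^q$ of type $(p,q)$.
\end{lem}

\begin{proof}
We use induction on $p$; for $p=0$ there is no such pattern. Deleting the first letter of $u$ preserves the hypothesis, so by induction the claim holds for all patterns beginning with $L$. Let $\sigma$ begin with $R$.

Write $u_i,v_i$ for the letters of $u,v$, and let $t$ be the length of their longest common beginning. Since $u>v$, we have $t<p$, and either $t=q$ or $v_{t+1}<u_{t+1}$. Let $\alpha$ be the shortest nonempty beginning of $\sigma$ that has equally many $L$'s and $R$'s, or has $t+1$ symbols $R$. It exists: if $t<q$ then $\sigma$ has at least $t+1$ symbols $R$, and if $t=q$ then $\sigma$ starts with $R$ but has more $L$'s than $R$'s. Every shorter nonempty beginning has more $R$'s than $L$'s and at most $t$ symbols $R$. Let $\bar\alpha$ arise from $\alpha$ by interchanging $L$ and $R$. It begins with $L$.

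If $\alpha$ ends with $L$, it has $j$ symbols of each kind for some $j\leq t$. Replace $\alpha$ by $\bar\alpha$ in $\sigma$ to get a pattern $\tau$ of type $(p,q)$. We have $\tau\neq L^pR^q$, since $\bar\alpha$ contains an $R$ and only $j<p$ symbols $L$. As $u_i=v_i$ for $i\leq j$, we get $\sigma(u,v)=\tau(u,v)<uv$.

If $\alpha$ ends with $R$, it has $t+1$ symbols $R$ and at most $t$ symbols $L$. In particular $t<q$. Since also $t<p$, we can extend $\bar\alpha$ to a pattern $\tau$ of type $(p,q)$. The words $\sigma(u,v)$ and $\tau(u,v)$ agree before the last place of $\alpha$, and at that place they have the letters $v_{t+1}<u_{t+1}$. Hence $\sigma(u,v)<\tau(u,v)\leq uv$.
\end{proof}

\section{Triangular braidings and braided commutators}
\label{sec:comm}

From now on $V$ is finite dimensional with totally ordered basis $X$, and we identify $A$ with the free algebra $k\X$. For $x\in X$ let $V_{>x}$ and $V_{\geq x}$ be the spans of the letters $>x$ and $\geq x$. The following definitions are those of \cite{Uf}.

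\begin{defn}
An endomorphism $r$ of $V\otimes V$ is \emph{left triangular} if
\[ r(x\otimes y)\in k\,y\otimes x+V_{>y}\otimes V\qquad\text{for all }x,y\in X, \]
and \emph{right triangular} if
\[ r(x\otimes y)\in k\,y\otimes x+V\otimes V_{>x}\qquad\text{for all }x,y\in X. \]
\end{defn}

Given $r$, define $[w]_r\in A$ for $w\in\X$ as follows. Put $[x]_r=x$ for $x\in X$. For a Lyndon word with Shirshov decomposition $s=s's''$ put
\[ [s]_r=[s']_r[s'']_r-m\,r_{l(s'),l(s'')}([s']_r\otimes[s'']_r). \]
For a word with Lyndon decomposition $w=s_1^{e_1}\cdots s_t^{e_t}$ put $[w]_r=[s_1]_r^{e_1}\cdots[s_t]_r^{e_t}$. Note that $[w]_0=w$. We need only one standard property of these elements (cf.\ \cite[Lemma 5]{Kh} and \cite[Section 4]{Uf}).

\begin{lem}\label{lem:bracket}
If $r$ is left triangular, then $[w]_r-w$ is a linear combination of words of length $l(w)$ that are greater than $w$.
\end{lem}

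\begin{proof}
This property passes from factors to products. By induction on the length it therefore suffices to show that the second term in the definition of $[s]_r$ involves only words $>s$. Since $r(V\otimes V_{\geq y})\subset V_{\geq y}\otimes V$, a letter can only increase while it is carried to the left. Also $[s'']_r$ involves only words $\geq s''$. So the second term is a combination of words $ab$ with $l(a)=l(s'')$ and $a\geq s''>s$. As $a$ is shorter than $s$, this gives $ab>s$.
\end{proof}

\section{The co-opposite comultiplication}
\label{sec:comult}

In this section $c$ is a left triangular braiding of $V$. We study the map
\[ \Delta'=c^{-1}\Delta:A\to A\otimes A. \]
For $x\in X$ define endomorphisms $L_x$ and $R_x$ of $A\otimes A$ by
\[ L_x(a\otimes b)=xa\otimes b,\qquad
   R_x(a\otimes b)=(\id\otimes m)\bigl(c^{-1}(x\otimes a)\otimes b\bigr). \]

\begin{lem}\label{lem:rec}
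For $x\in X$ and words $w,a,b$ with $l(a)=p$ we have
\begin{gather}
\Delta'(xw)=(L_x+R_x)\Delta'(w),\label{eq:rec}\\
R_x(a\otimes b)\in k\,a\otimes xb+V^{\otimes p}\otimes V_{>x}\,b .\label{eq:R}
\end{gather}
\end{lem}

\begin{proof}
The identities \eqref{eq:hex} can be rewritten as
\[ c^{-1}(\id\otimes m)\,c_1=(m\otimes\id)\,c_2^{-1},\qquad
   c^{-1}(m\otimes\id)=(\id\otimes m)\,c_1^{-1}c_2^{-1}. \]
Applying $c^{-1}$ to \eqref{eq:delta} thus gives
\[ \Delta'(xw)=\bigl((\id\otimes m)\,c_1^{-1}+m\otimes\id\bigr)(x\otimes\Delta'(w)), \]
which is \eqref{eq:rec}.

When $c$ carries a letter past its left neighbour, either both letters are unchanged up to a scalar or the moving letter strictly increases. Hence $c$ maps
\[ k\,a\otimes x+V^{\otimes p}\otimes V_{>x}\qquad\text{into}\qquad
   k\,x\otimes a+V_{>x}\otimes V^{\otimes p}. \]
The two spaces have the same finite dimension and $c$ is injective. So $c^{-1}(x\otimes a)$ lies in the first one, which proves \eqref{eq:R}.
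\end{proof}

Let $w=x_1\cdots x_n$ with $x_i\in X$. Starting from $\Delta'(1)=1\otimes1$ and using \eqref{eq:rec} we obtain
\begin{equation}\label{eq:expand}
\Delta'(w)=(L_{x_1}+R_{x_1})\cdots(L_{x_n}+R_{x_n})(1\otimes1)=\sum_\sigma\Delta_\sigma(w).
\end{equation}
Here $\sigma$ runs over all patterns of length $n$, and $\Delta_\sigma(w)$ is the term in which we choose $L_{x_i}$ or $R_{x_i}$ according to the $i$-th symbol of $\sigma$. Since $R_x(1\otimes b)=1\otimes xb$, we have
\begin{equation}\label{eq:cut}
\Delta_{L^pR^q}(uv)=u\otimes v\qquad\text{for words $u,v$ of lengths $p,q$.}
\end{equation}

\begin{lem}\label{lem:lead}
Let $\sigma$ be a pattern of type $(p,q)$ and $w$ a word of length $p+q$. Then $\Delta_\sigma(w)$ is a linear combination of tensors $a\otimes b$ of words with $l(a)=p$, $l(b)=q$ and $\sigma(a,b)\geq w$.
\end{lem}

\begin{proof}
This is clear for $w=1$. Let $w=xw'$ with $x\in X$, and let $\sigma'$ be $\sigma$ without its first symbol. By induction $\Delta_{\sigma'}(w')$ is a combination of tensors $a\otimes b$ with $\sigma'(a,b)\geq w'$. If $\sigma=L\sigma'$, we apply $L_x$ and get $xa\otimes b$, where $\sigma(xa,b)=x\,\sigma'(a,b)\geq w$. If $\sigma=R\sigma'$, we apply $R_x$. By \eqref{eq:R} we get a multiple of $a\otimes xb$, where $\sigma(a,xb)=x\,\sigma'(a,b)\geq w$, and multiples of tensors $a'\otimes zb$ with $l(a')=l(a)$ and a letter $z>x$. The word $\sigma(a',zb)$ begins with $z$, so it is greater than $w$.
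\end{proof}

\begin{exmp}\label{ex:cancel}
The passage from $\Delta$ to $\Delta'$ matters already for two letters $x<y$. Let $\lambda\in k\setminus\{0,1\}$ and let $c=(1-\lambda)^{-1}T$, where $T$ is the usual Hecke braiding:
\begin{align*}
T(x\otimes x)&=\lambda\,x\otimes x,& T(x\otimes y)&=y\otimes x,\\
T(y\otimes y)&=\lambda\,y\otimes y,& T(y\otimes x)&=\lambda\,x\otimes y+(\lambda-1)\,y\otimes x.
\end{align*}
Then $c$ is left triangular. The component of $\Delta(yx)$ in $V\otimes V$ is $\lambda(1-\lambda)^{-1}x\otimes y$, so the term $y\otimes x$ has cancelled. The corresponding component of $\Delta'(yx)$ is $y\otimes x+(1-\lambda)\,x\otimes y$.
\end{exmp}

\section{The PBW basis for left triangular braidings}
\label{sec:pbw}

For words $w,u$ write $w\succ u$ if $l(w)<l(u)$, or if $l(w)=l(u)$ and $w>u$. This total order is the \emph{standard order} of \cite{Uf}. It is preserved by multiplication on either side, and each set $\X_{\succ u}=\{w\in\X\mid w\succ u\}$ is finite.

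\begin{defn}
Let $I\subsetneq A$ be an ideal. A word $u$ is \emph{normal} if $u\notin k\X_{\succ u}+I$. Let $S_I$ be the set of normal Lyndon words. The \emph{height} $h_I(s)$ of $s\in S_I$ is the least $e\geq1$ such that $s^e$ is not normal, or $\infty$ if there is none. Let $B_I$ be the set of all words
\[ s_1^{e_1}\cdots s_t^{e_t}\qquad\text{with}\quad t\geq0,\ \ s_i\in S_I,\ \ s_1>\dots>s_t,\ \ 0<e_i<h_I(s_i). \]
\end{defn}

\begin{thm}[Ufer]\label{thm:pbw}
Let $(V,c)$ be a finite dimensional braided vector space, left triangular with respect to a totally ordered basis $X$. Let $I\subsetneq A=T(V)$ be a braided biideal and $\pi:A\to A/I$ the projection. Then $B_I$ is the set of all normal words, and for every left triangular endomorphism $r$ of $V\otimes V$ the elements
\[ \pi([w]_r)=\pi([s_1]_r)^{e_1}\cdots\pi([s_t]_r)^{e_t},\qquad w=s_1^{e_1}\cdots s_t^{e_t}\in B_I, \]
form a basis of $A/I$. In particular, for $r=0$ and $r=c$, the sets $\pi(B_I)$ and $\pi([B_I]_c)$ are PBW bases of $A/I$, generated by $\pi(S_I)$ and $\pi([S_I]_c)$ respectively, with heights $h_I$.
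\end{thm}

\subsection{Proof of Theorem \ref{thm:pbw}}

The main point is the following closure property of normal words.

\begin{prop}\label{prop:key}
Let $u$ and $v$ be normal words such that every nonempty ending of $u$ is greater than $v$. Then $uv$ is normal.
\end{prop}

\begin{proof}
A word $w$ is normal if and only if there is a linear form on $A$ that takes the value $1$ on $w$ and vanishes on $k\X_{\succ w}+I$. Choose such forms $\varphi$ for $u$ and $\psi$ for $v$. We show that
\[ F=(\varphi\otimes\psi)\,\Delta' \]
is such a form for $uv$. By Definition~\ref{def:biideal} we have $\Delta'(I)\subset I\otimes A+A\otimes I$, so $F(I)=0$.

Put $p=l(u)$, $q=l(v)$, and let $w$ be a word with $w\succeq uv$. Suppose that a tensor $a\otimes b$ of words occurs in a summand $\Delta_\sigma(w)$ of \eqref{eq:expand} and that $\varphi(a)\psi(b)\neq0$. Then $l(a)\geq p$ and $l(b)\geq q$, while $l(a)+l(b)=l(w)\leq p+q$. So equality holds in all three places, and therefore $a\leq u$, $b\leq v$ and $w\geq uv$. Lemma~\ref{lem:lead}, the implication \eqref{eq:mono} and Lemma~\ref{lem:shuffle} now give
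\[ uv\ \leq\ w\ \leq\ \sigma(a,b)\ \leq\ \sigma(u,v)\ \leq\ uv . \]
Hence $w=uv$, and $\sigma=L^pR^q$ by Lemma~\ref{lem:shuffle}. Thus $F$ vanishes on $\X_{\succ uv}$, and $F(uv)=\varphi(u)\psi(v)=1$ by \eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pbw}]
If $u\in k\X_{\succ u}+I$, then $aub\in k\X_{\succ aub}+I$ for all words $a,b$. So every factor of a normal word is normal. Applying this to the Lyndon decomposition, we see that all normal words lie in $B_I$.

Conversely let $w=s_1^{e_1}\cdots s_t^{e_t}\in B_I$. If $t=0$, then $w=1$ is normal because $I\neq A$. Otherwise $u=s_1^{e_1}$ is normal because $e_1<h_I(s_1)$, and $v=s_2^{e_2}\cdots s_t^{e_t}$ is normal by induction on $t$. By Lemma~\ref{lem:lyndon} and Proposition~\ref{prop:key}, $w=uv$ is normal. This proves that $B_I$ is the set of normal words.

The rest is linear algebra. By Lemma~\ref{lem:bracket} we have $[w]_r\in w+k\X_{\succ w}$. Suppose that a nontrivial linear combination of the $[w]_r$, $w\in B_I$, lies in $I$. Then the $\succ$-smallest $w$ with nonzero coefficient lies in $k\X_{\succ w}+I$, although it is normal. So the $\pi([w]_r)$, $w\in B_I$, are linearly independent. Finally, every word $w$ lies in $[w]_r+k\X_{\succ w}$, and it lies in $k\X_{\succ w}+I$ if $w\notin B_I$. By induction on the size of $\X_{\succ w}$, each $\pi(w)$ is therefore in the span of $\pi([B_I]_r)$.
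\end{proof}

\section{Right triangular braidings}
\label{sec:right}

In \cite{Uf} the right triangular case is reduced to the left triangular one by reversing all words. The proof above covers it directly, with the same Lyndon words and the same order.

\begin{thm}
Let $(V,c)$ be a finite dimensional braided vector space, right triangular with respect to a totally ordered basis $X$, and let $I\subsetneq T(V)$ be a braided biideal. Then $\pi(B_I)$ and $\pi([B_I]_{c^{-1}})$ are bases of $T(V)/I$.
\end{thm}

\begin{proof}
Take $\Delta$ in place of $\Delta'$, and define $R_x$ with $c$ in place of $c^{-1}$. Then \eqref{eq:rec} is just \eqref{eq:delta}. Formula \eqref{eq:R} holds as well: when $c$ carries a letter past its right neighbour, either both letters are unchanged up to a scalar or the moving letter strictly increases. Left triangularity of $c$ was used only in Lemma~\ref{lem:rec}, so the conclusion of Theorem~\ref{thm:pbw} holds for every left triangular $r$. This includes $r=0$. It also includes $r=c^{-1}$, because $c$ maps $k\,x\otimes y+V_{>x}\otimes V$ into, and hence onto, $k\,y\otimes x+V\otimes V_{>x}$.
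\end{proof}

\end{document}
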